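\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\SO}{SO(3)}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\begin{document}

\title[Random data NLS on the sphere by concentration and symmetry]{Probabilistic well-posedness for the cubic Schr\"odinger equation on the $2d$ sphere: a proof by concentration and symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burq, Camps, Sun and Tzvetkov proved that the cubic Schr\"odinger equation on $\Sp$ is almost surely locally well-posed for Gaussian data of any positive regularity. We give a short proof based on Gronwall's lemma, Gaussian concentration and rotation invariance. It needs no ansatz and no dispersive estimate, and it shows that the solution itself is H\"older continuous. Their decomposition of the solution then follows from a second moment computation.
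\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
On the sphere $\Sp$, the cubic nonlinear Schr\"odinger equation (NLS) is locally well-posed in $H^s$ for $s>\frac14$ \cite{BGT05}, and uniform continuity of the flow fails below this exponent \cite{BGT02}. Burq, Camps, Sun and Tzvetkov \cite{BCST} reached every $s>0$ for Gaussian initial data. Bourgain's decomposition \cite{B96} into a free wave and a smoother term is not available here, because the second Picard iterate is as rough as the data \cite{BCLST}. The proof in \cite{BCST} is an induction on frequencies built on the random averaging operators of Deng, Nahmod and Yue \cite{DNY} and on ideas of Bringmann \cite{Bri}. It requires Fourier--Lebesgue restriction norms for functions and for operators, and a case-by-case analysis of trilinear interactions. To our knowledge no other proof is available, and the later works \cite{Ball,MSSZZ} use the same framework.

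The purpose of this note is to replace that construction by a direct proof that the approximate solutions are bounded in $L^\infty$.

\subsection{Setting and main result}
We give $\Sp$ total measure one and write $A=1-\Delta$. The space $E_n$ of spherical harmonics of degree $n$ is the eigenspace of $A$ for $\lambda_n^2=n^2+n+1$. Let $(\mathbf b_{n,k})_{|k|\le n}$ be an orthonormal basis of $E_n$, let $\pi_n$ be the orthogonal projection onto $E_n$, and put $\Pi_N=\sum_{n\le N}\pi_n$ and $\Pi_N^\perp=\mathrm{Id}-\Pi_N$. For $\alpha>1$, let $\mu_\alpha$ be the law of
\[
\phi=\sum_{n\ge0}\lambda_n^{-\alpha}\sum_{|k|\le n}g_{n,k}\,\mathbf b_{n,k},
\]
where the $g_{n,k}$ are independent standard complex Gaussians. This measure is carried by $H^{\alpha-1-}=\bigcap_{s<\alpha-1}H^s(\Sp)$. We consider NLS with and without Wick ordering:
\begin{align}
i\partial_tu-Au&=(|u|^2-2\|u\|_{L^2}^2)u,\label{WNLS}\\
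i\partial_tv-Av&=|v|^2v.\label{NLS}
\end{align}
For an integer $N\ge1$, let $u_N$ and $v_N$ be their global smooth solutions \cite{BGT04} with initial value $\Pi_N\phi$. By conservation of mass,
\begin{equation}\label{phase}
u_N(t)=\e^{2it\|\Pi_N\phi\|_{L^2}^2}\,v_N(t).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{BCST}}]\label{thm:main}
Let $\alpha>1$. For $\mu_\alpha$-almost every $\phi$ there is $T>0$ such that $(u_N)_{N\ge1}$ and $(v_N)_{N\geq1}$ converge in $C([-T,T];H^s(\Sp))$ for all $s<\alpha-1$. The limits solve \eqref{WNLS} and \eqref{NLS} in the sense of distributions.
\end{theorem}

\subsection{The quantitative statement}
For $K\in\{1,2,4,\dots\}$ put $P_1=\Pi_1$ and $P_K=\Pi_K-\Pi_{K/2}$ if $K\geq2$. The random averaging ansatz of \cite{BCST} consists of the functions $\psi_N$ and $w_N$ defined, for dyadic $N$ and with $u_{1/2}=0$, by
\begin{equation}\label{psi}
\begin{gathered}
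(i\partial_t-A)\psi_N=2\sum_n\pi_n\Big(\big(|u_{N/2}|^2-\|u_{N/2}\|_{L^2}^2\big)\pi_n\psi_N\Big),\qquad \psi_N(0)=P_N\phi,\\
w_N=u_N-u_{N/2}-\psi_N .
\end{gathered}
\end{equation}
We write $\mathcal C^s$ for the H\"older spaces on $\Sp$.

\begin{theorem}\label{thm:quant}
Let $\alpha>1$. There are $C,c>0$, depending only on $\alpha$, with the following property. For every $T\in(0,1]$ there is a Borel set $\Sigma_T\subset H^{\alpha-1-}$ with
\[
\mu_\alpha(\Sigma_T^c)\le C\e^{-c/T}
\]
such that the following holds on $I=[-T,T]$ for every $\phi\in\Sigma_T$.
\begin{enumerate}
\item[(i)] The full sequences $(u_N)_{N\ge1}$ and $(v_N)_{N\ge1}$ converge in $C(I;H^s\cap\mathcal C^s)$ for all $0<s<\alpha-1$. Their limits $u$ and $v$ are the unique solutions of \eqref{WNLS} and \eqref{NLS} in $C(I;L^2)\cap L^\infty(I\times\Sp)$ with initial value $\phi$.
\item[(ii)] We have $u=\sum_N\psi_N+\sum_Nw_N$, with sums over dyadic $N$. The first series converges in $C(I;\mathcal C^s)$ for all $0<s<\alpha-1$, and the second in $C(I;H^{s_0})$ for all $s_0<\alpha-\frac12$.
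\end{enumerate}
\end{theorem}

Part (i) implies Theorem \ref{thm:main}, because $\bigcup_{j\geq1}\Sigma_{1/j}$ has full measure. Its proof is contained in Sections \ref{sec:key}--\ref{sec:prob}. Part (ii) is proved afterwards, in Section \ref{sec:smooth}. Taking $T=R^{-2}$ and $\frac12<s_0<\alpha-\frac12$, the two parts together give the precise form \cite[Theorem 1.3]{BCST} of the main theorem.

\begin{remark}
By (i), $v(t,x)\to\phi(x)$ as $t\to0$ uniformly in $x$. Convergence for almost every $x$ was obtained in \cite{MSSZZ}. We do not consider the case $\alpha=1$, nor the resonant model discussed at the end of the introduction of \cite{BCST}.
\end{remark}

\subsection{Ideas of the proof}
Bounded solutions depend on their data in a Lipschitz way in $L^2$. It is therefore enough to prove $\|P_Kv_N\|_{L^\infty}\lesssim K^{-s}$ uniformly in $N$. We split the datum at a frequency $L\sim K^{1-\delta}$ and rotate only its high-frequency part.

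\smallskip
\noindent$-$ \emph{The rotation hardly changes $P_Kv_N$.} After truncation of the nonlinearity, $P_Kv_N(t,x)$ is a Lipschitz function of the Gaussians $(g_{n,k})_{n>L}$ with constant $O(KL^{-\alpha})$. This is a negative power of $K$ when $\alpha>1$ and $\delta$ is small. The rotation preserves the law of these Gaussians, so by concentration $P_Kv_N$ is close to its average over all rotations.

\smallskip
\noindent$-$ \emph{The average is negligible at frequency $K$.} Rotating the averaged solution is the same as rotating the low-frequency part of the datum. Each derivative of the average therefore costs only a factor $L$, and its component at frequency $K$ is $O((L/K)^m)$ in $L^2$ for every $m$.

\smallskip
\noindent$-$ \emph{Bootstrap.} The second step requires an $L^\infty$ bound for the solutions with rotated data. We run a continuity argument on all data obtained by rotating the dyadic blocks of $\Pi_N\phi$ separately.

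\smallskip
Several ingredients have a history. Conditioning on low frequencies is central in \cite{Bri,DNY,BCST}. The unitary invariance of the law on $E_n$ is exploited in \cite{BL,BCST}, and \cite{BL} uses concentration of measure to bound random spherical harmonics. Truncating the nonlinearity is customary for stochastic equations \cite{dBD}. Bourgain \cite{B00} deduced convergence from $L^2$ difference estimates and $L^\infty$ bounds, which in his case come from an invariant measure. Controlling fluctuations by a Gaussian inequality and treating the mean separately is the strategy of \cite{LOTT} for singular stochastic PDEs. Deriving spatial regularity from the smoothness of an equivariant map goes back at least to \cite{EM}. What we believe to be new is the average over partial rotations and the resulting bootstrap.

\section{Notation and classical tools}

The letters $K,L,M,Q$ denote dyadic integers. We write $\|\cdot\|_p$ for the norm of $L^p(\Sp)$, and $\|f\|_{H^s}=\|A^{s/2}f\|_2$. All constants may depend on $\alpha$. Before Section \ref{sec:smooth}, they never depend on $N$, $T$ or $R$.

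\begin{itemize}
\item \emph{Bernstein inequalities.} The identity $\sum_k|\mathbf b_{n,k}(x)|^2=2n+1$ and Bernstein's inequality for spherical polynomials give, for $s>0$,
\begin{equation}\label{bern}
\|P_Kf\|_\infty\le 2K\|P_Kf\|_2,\qquad \|P_Kf\|_{H^s\cap\,\mathcal C^s}\lesssim_sK^s\|P_Kf\|_\infty .
\end{equation}

\item \emph{Rotations.} The group $\SO$, with Haar probability measure $d\rho$, acts unitarily on each $E_n$ by $(\rho f)(x)=f(\rho^{-1}x)$. The rotations about a fixed axis act as $r_\theta=\e^{-i\theta D}$, $\theta\in\T=\mathbb R/2\pi\Z$, where $D$ is self-adjoint with eigenvalues $-n,\dots,n$ on $E_n$. Thus, if $d(r,r')$ is the angle of $r^{-1}r'$,
\begin{equation}\label{rot}
\|(r-r')\Pi_Qf\|_2\le Q\,d(r,r')\|f\|_2 .
\end{equation}
The generators for the three coordinate axes satisfy $D_1^2+D_2^2+D_3^2=-\Delta$.

\item \emph{Smooth solutions.} Equation \eqref{NLS} has a global flow $S_t$ on $H^2(\Sp)$ \cite{BGT04}, and $S_t$ commutes with rotations. Since $H^2$ is an algebra and the nonlinearity is polynomial, the solution map is $C^\infty$ from $H^2$ to $C([-1,1];H^2)$.

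\item \emph{Moser's inequality on the circle} \cite[Chapter 13, \S3]{Tay}. For every integer $m\ge1$,
\begin{equation}\label{moser}
\big\||U|^2U\big\|_{H^m(\T)}\le C_m\|U\|_{L^\infty(\T)}^2\|U\|_{H^m(\T)} .
\end{equation}

\item \emph{Gaussian concentration} \cite[Theorem 5.6]{BLM}. If $g$ is a standard Gaussian vector in $\C^d$ and $F:\C^d\to\C$ is $\Lambda$-Lipschitz, then
\begin{equation}\label{conc}
\PP\big(|F(g)-\E F(g)|>\Lambda y\big)\le4\e^{-y^2/2},\qquad y>0 .
\end{equation}
\end{itemize}

\section{Key estimates and the bootstrap}\label{sec:key}

\subsection{The truncated flow and the rotated data}
Fix $T\in(0,1]$ and $I=[-T,T]$. The function $f_T(z)=\min(|z|^2,T^{-1})z$ is Lipschitz on $\C$ with constant $3/T$. Hence the equation $i\partial_tv-Av=f_T(v)$ has a unique global flow $\Phi_t$ on $L^2(\Sp)$, with $\Phi_t0=0$. By Duhamel's formula and Gronwall's lemma,
\begin{equation}\label{lip}
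\|\Phi_t\varphi-\Phi_t\varphi'\|_2\le \e^3\|\varphi-\varphi'\|_2,\qquad t\in I .
\end{equation}
For an integer $N\ge1$ and $\rho\in\SO$, define
\[
\mathcal O_N(\phi)=\Big\{\sum_Mr_MP_M\Pi_N\phi\ :\ r_M\in\SO\Big\},\qquad
\varphi^{L,\rho}=\Pi_L\varphi+\rho\,\Pi_L^\perp\varphi .
\]
The set $\mathcal O_N(\phi)$ is a compact subset of $\operatorname{Ran}\Pi_N$. It contains $\Pi_N\phi$, and its elements have $L^2$ norm at most $\|\phi\|_2$. It is stable under $\varphi\mapsto r\Pi_L\varphi+\rho\Pi_L^\perp\varphi$ for all $r,\rho\in\SO$ and all dyadic $L$.

\subsection{The two key estimates}

\begin{proposition}[Regularity of averages]\label{prop:det}
Let $\varphi\in\operatorname{Ran}\Pi_N$, let $t\in I$, and let $L$ be dyadic. Assume that
\[
\|S_{t'}(r\Pi_L\varphi+\rho\Pi_L^\perp\varphi)\|_\infty\le T^{-1/2}\qquad\text{for all $r,\rho\in\SO$ and $|t'|<|t|$.}
\]
Then, for every integer $m\ge1$,
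\[
\Big\|\int_{\SO}S_t\varphi^{L,\rho}\,d\rho\Big\|_{H^m}\lesssim_mL^m\|\varphi\|_2 .
\]
\end{proposition}

\begin{proposition}[Insensitivity to rotations]\label{prop:prob}
For every $R\ge1$ there is a Borel set $\Sigma_{T,R}\subset H^{\alpha-1-}$ with $\mu_\alpha(\Sigma_{T,R}^c)\lesssim\e^{-R^2/2}$ such that every $\phi\in\Sigma_{T,R}$ satisfies $\|\phi\|_2\le R$ and
\[
\big\|P_K\big(\Phi_t\varphi-\Phi_t\varphi^{L,\rho}\big)\big\|_\infty\lesssim R\,KL^{-\alpha}\log_2(2K)
\]
for all $N\ge1$, $\varphi\in\mathcal O_N(\phi)$, $\rho\in\SO$, $t\in I$ and all dyadic $L\le K$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:quant}(i) from the key estimates}\mbox{}

\smallskip
\noindent$\bullet$ \textbf{Step 1: Uniform bounds.}
Let $\phi\in\Sigma_{T,R}$, with $R$ to be chosen, and fix $N\geq 1$. By compactness, the function
\[
\mathcal M(t)=\max_{\varphi\in\mathcal O_N(\phi)}\|S_t\varphi\|_\infty
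\]
is continuous. Let $t\in I$ be such that
\begin{equation}\label{boot}
\mathcal M(t')\le T^{-1/2}\quad\text{for all }|t'|<|t|,
\end{equation}
a condition which is void for $t=0$. Then $S_t=\Phi_t$ on $\mathcal O_N(\phi)$, by uniqueness for the truncated equation. For $\varphi\in\mathcal O_N(\phi)$ and $L\le K$ we can thus write
\[
P_KS_t\varphi=\int_{\SO}P_K\big(\Phi_t\varphi-\Phi_t\varphi^{L,\rho}\big)\,d\rho+P_K\int_{\SO}S_t\varphi^{L,\rho}\,d\rho .
\]
We apply Proposition \ref{prop:prob} to the first term. To the second we apply \eqref{bern} and Proposition \ref{prop:det}, whose hypothesis follows from \eqref{boot}. This gives
\[
\|P_KS_t\varphi\|_\infty\lesssim_mRK\Big(L^{-\alpha}\log_2(2K)+(L/K)^m\Big).
\]
Given $0<s<\alpha-1$, choose $\delta\in(0,1)$ with $\alpha(1-\delta)>1+s$ and an integer $m\ge(1+s)/\delta$. Let $L$ be the largest dyadic integer not exceeding $K^{1-\delta}$. We obtain
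\begin{equation}\label{block}
\|P_KS_t\varphi\|_\infty\le C_sRK^{-s}\qquad\text{for all $K$ and all }\varphi\in\mathcal O_N(\phi).
\end{equation}
Summing over $K$ with $s=\frac{\alpha-1}2$ gives $\mathcal M(t)\le C_*R$, where $C_*$ depends only on $\alpha$.

Now set $R=(2C_*)^{-1}T^{-1/2}$. Let $\Sigma_T=\Sigma_{T,R}$ if $R\ge1$, and $\Sigma_T=\emptyset$ otherwise. In both cases $\mu_\alpha(\Sigma_T^c)\le C\e^{-c/T}$. For $\phi\in\Sigma_T$ we have shown that \eqref{boot} implies $\mathcal M(t)\le\frac12T^{-1/2}$. The compact set $\{t\in I:\mathcal M(t)\ge T^{-1/2}\}$ is therefore empty, since an element of least modulus would satisfy \eqref{boot}. Consequently $\mathcal M\le T^{-1/2}$ on $I$, and \eqref{block} holds for all $t\in I$, $N\ge1$ and $0<s<\alpha-1$.

\smallskip
\noindent$\bullet$ \textbf{Step 2: Convergence.}
By Step 1, $v_N(t)=\Phi_t\Pi_N\phi$ on $I$. By \eqref{lip}, $v_N$ converges in $C(I;L^2)$ to $v(t)=\Phi_t\phi$. Let $0<s<s'<\alpha-1$. The bound \eqref{block} passes to the limit, so \eqref{bern} and \eqref{lip} give
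\[
\sup_{t\in I}\|v_N(t)-v(t)\|_{H^s\cap\,\mathcal C^s}\lesssim_{s,s'}\sum_KK^s\min\big(RK^{-s'},\,K\|\Pi_N^\perp\phi\|_2\big).
\]
The right-hand side tends to $0$ by dominated convergence. By \eqref{phase}, $u_N$ converges in the same spaces. In particular both sequences converge uniformly on $I\times\Sp$, and we can pass to the limit in the equations. On bounded subsets of $L^\infty$, both nonlinearities are Lipschitz for the $L^2$ norm, so uniqueness follows from Gronwall's lemma. \qed

\section{Deterministic estimate for rotation averages}

\begin{proof}[Proof of Proposition \ref{prop:det}]
Write $\ell=\Pi_L\varphi$, $h=\Pi_L^\perp\varphi$ and $\Theta=\int S_t(\ell+\rho h)\,d\rho$. Fix $j\in\{1,2,3\}$ and let $r_\theta=\e^{-i\theta D_j}$. Since $S_t$ commutes with rotations and $d\rho$ is invariant,
\begin{equation}\label{equiv}
r_\theta\Theta=\int_{\SO}S_t(r_\theta\ell+r_\theta\rho h)\,d\rho=\int_{\SO}U_\rho(t,\theta)\,d\rho,\qquad U_\rho(t,\theta):=S_t(r_\theta\ell+\rho h).
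\end{equation}
We treat $\theta$ as an additional space variable and work in
\[
Y=H^m(\T;L^2(\Sp))=L^2(\Sp;H^m(\T)),\qquad\|U\|_Y^2=\sum_{q\in\Z}(1+q^2)^m\|\widehat U(q)\|_2^2 .
\]
The group $\e^{-itA}$ is unitary on $Y$, and $\|\theta\mapsto r_\theta f\|_Y=\|(1+D_j^2)^{m/2}f\|_2$ for every $f$. In particular $\|U_\rho(0)\|_Y\lesssim_mL^m\|\varphi\|_2$, because $h$ is not rotated by $r_\theta$.

The function $U_\rho$ belongs to $C(I;Y)$ by smoothness of the flow, and it solves \eqref{NLS} for each $\theta$. By hypothesis $|U_\rho|^2\le T^{-1}$ at all times $|t'|<|t|$. We apply \eqref{moser} for each fixed $x\in\Sp$ in Duhamel's formula. For $|\tau|\le|t|$, this gives
\[
\|U_\rho(\tau)\|_Y\le\|U_\rho(0)\|_Y+\frac{C_m}T\Big|\int_0^\tau\|U_\rho(t')\|_Y\,dt'\Big| .
\]
Since $|t|\le T$, Gronwall's lemma yields $\|U_\rho(t)\|_Y\lesssim_mL^m\|\varphi\|_2$. Averaging in $\rho$ and using \eqref{equiv}, we find
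\begin{equation}\label{Dj}
\|(1+D_j^2)^{m/2}\Theta\|_2\lesssim_mL^m\|\varphi\|_2,\qquad j=1,2,3 .
\end{equation}
For a unit vector $f\in E_n$ we have $\lambda_n^2\le\sum_j\langle(1+D_j^2)f,f\rangle$. Jensen's inequality then gives $\lambda_n^{2m}\le3^{m-1}\sum_j\langle(1+D_j^2)^mf,f\rangle$. As the $D_j$ preserve each $E_n$, it follows that
\[
\|\Theta\|_{H^m}^2\le3^{m-1}\sum_{j=1}^3\|(1+D_j^2)^{m/2}\Theta\|_2^2,
\]
and \eqref{Dj} completes the proof.
\end{proof}

\section{Large deviation estimate for the truncated flow}\label{sec:prob}

\begin{proof}[Proof of Proposition \ref{prop:prob}]
Let $\sigma=\frac{\alpha-1}2$. The variables $|g_{n,k}|^2$ are exponential with mean one, so
\[
\E\exp\big(\tfrac12\|\phi\|_{H^\sigma}^2\big)=\prod_{n\ge0}\big(1-\tfrac12\lambda_n^{-\alpha-1}\big)^{-(2n+1)}<\infty .
\]
Hence $\|\phi\|_{H^\sigma}\le R$ outside a set of measure $O(\e^{-R^2/2})$.

Fix $L\le K$ and let $J=\log_2(2K)$. For a parameter $p=(N,(r_M)_M,\rho,t,x)$, set
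\[
\varphi=\sum_Mr_MP_M\Pi_N\phi,\qquad Z_p(\phi)=P_K\big(\Phi_t\varphi-\Phi_t\varphi^{L,\rho}\big)(x).
\]
We have to bound $\sup_p|Z_p|$.

\smallskip
\noindent$\bullet$ \textbf{Step 1: A fixed parameter.}
We may assume $N>L$, since otherwise $Z_p=0$. Condition on $\Pi_L\phi$, which determines $\Pi_L\varphi$. Rotations act unitarily on each $E_n$, so $\Pi_L^\perp\varphi$ and $\rho\Pi_L^\perp\varphi$ have the same law, and they are independent of $\Pi_L\phi$. Thus $Z_p$ has conditional mean zero. By \eqref{bern} and \eqref{lip}, $Z_p$ is a Lipschitz function of $(g_{n,k})_{L<n\le N}$ with constant at most $4\e^3KL^{-\alpha}$. By \eqref{conc},
\begin{equation}\label{onep}
\PP\big(|Z_p|>4\e^3KL^{-\alpha}y\big)\le4\e^{-y^2/2}.
\end{equation}

\smallskip
\noindent$\bullet$ \textbf{Step 2: Discretization.}
We claim that there is a deterministic set $\mathcal P_K$ of at most $\e^{C_1J^2}$ parameters such that for every $p$ there is $p'\in\mathcal P_K$ with
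\begin{equation}\label{net}
|Z_p(\phi)-Z_{p'}(\phi)|\lesssim K^{1-\alpha}\|\phi\|_{H^\sigma}\qquad\text{for all }\phi\in H^\sigma .
\end{equation}
Let $Q$ be the least dyadic integer with $Q^\sigma\ge K^\alpha$. We modify $p$ in four steps.
\begin{enumerate}
\item[(a)] Replace $N$ by $\min(N,Q)$. This moves $\varphi$ and $\varphi^{L,\rho}$ in $L^2$ by at most $\|\Pi_Q^\perp\phi\|_2\le K^{-\alpha}\|\phi\|_{H^\sigma}$. The $r_M$ with $M>Q$ now play no role, and we set them equal to the identity.
\item[(b)] Move $\rho$ and each $r_M$, $M\le Q$, to a nearest point of a $Q^{-1}K^{-\alpha}$-net of $\SO$. By \eqref{rot} and orthogonality, $\varphi$ and $\varphi^{L,\rho}$ move in $L^2$ by at most $2K^{-\alpha}\|\phi\|_2$.
\item[(c)] Move $t$ to a nearest point of a $TK^{-2-\alpha}$-net of $I$, which has $O(K^{2+\alpha})$ points. The truncated equation gives $\|\partial_tP_K\Phi_tf\|_2\lesssim K^2T^{-1}\|f\|_2$ for all $f\in L^2$.
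\item[(d)] Move $x$ to a nearest point of a $K^{-1-\alpha}$-net of $\Sp$. Here we use $\|\nabla P_K\Phi_tf\|_\infty\lesssim K^2\|f\|_2$.
\end{enumerate}
By \eqref{bern} and \eqref{lip}, each step changes $Z_p$ by $O(K^{1-\alpha}\|\phi\|_{H^\sigma})$. The resulting parameter has $O(\log_2(2Q))=O(J)$ free components, each taking at most $(2K)^{O(1)}$ values. This proves the claim.

\smallskip
\noindent$\bullet$ \textbf{Step 3: Union bound.}
Take $y=(2C_1+2)^{1/2}RJ$ in \eqref{onep}. Since $R\geq1$, we get
\[
\max_{p\in\mathcal P_K}|Z_p|\lesssim RJKL^{-\alpha}
\]
outside a Borel set of measure at most $4\e^{-R^2J^2}$. For each $K$ there are $J$ values of $L$, so these sets have total measure at most $\sum_{J\ge1}4J\e^{-R^2J^2}\lesssim\e^{-R^2}$. Let $\Sigma_{T,R}$ be the set of $\phi\in H^{\alpha-1-}$ which avoid all of them and satisfy $\|\phi\|_{H^\sigma}\le R$. Since $K^{1-\alpha}\le KL^{-\alpha}$, the proposition follows from \eqref{net}.
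\end{proof}

The proofs of Theorem \ref{thm:main} and Theorem \ref{thm:quant}(i) are now complete.

\section{Smoothing of the remainder}\label{sec:smooth}

We turn to Theorem \ref{thm:quant}(ii). As the $u_N$ are now known to be bounded, it suffices to estimate one explicit source term. We do so with the divisor bound, in the manner of \cite{B96} and \cite[Section 8]{BCST}. In this section $0<\epsilon<\alpha-1$, and constants may depend on $T$ and $\epsilon$.

We use two standard facts from \cite[Chapters 3 and 5]{Jan}. First, the Wick product of centred jointly Gaussian variables is multilinear and satisfies
\begin{equation}\label{wick}
\E\big[\wick{\xi_1\cdots\xi_j}\ \overline{\wick{\eta_1\cdots\eta_j}}\big]=\sum_{\tau\in\mathfrak S_j}\prod_{i=1}^j\E\big[\xi_i\overline{\eta_{\tau(i)}}\big].
\end{equation}
Second, a polynomial $X$ of degree at most $3$ in Gaussian variables, with values in $\C$ or in $L^2(\Sp)$, satisfies the hypercontractive bound
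\begin{equation}\label{hyper}
\E\|X\|^p\lesssim_p(\E\|X\|^2)^{p/2},\qquad 2\le p<\infty .
\end{equation}

\subsection{The equation for the remainder}
Fix a dyadic $N\ge2$ and write
\[
z=u_{N/2},\quad V=|z|^2-\|z\|_2^2,\quad\psi=\psi_N,\quad\nu=\|P_N\phi\|_2^2,\quad\kappa=\E\nu\lesssim N^{2-2\alpha}.
\]
The event $\Xi_N=\{\|z\|_{L^\infty(I\times\Sp)}\le T^{-1/2}\}$ contains $\Sigma_T$ and depends only on $\Pi_{N/2}\phi$. Until the end of the proof of Proposition \ref{prop:source}, we freeze a value of $\Pi_{N/2}\phi$ for which $\Xi_N$ holds, and $\PP$, $\E$ refer to the remaining Gaussians. Thus $z$ and $V$ are deterministic and bounded.

By \eqref{psi}, $\psi=\sum_{N/2<n\le N}\e^{-it\lambda_n^2}a_n$ with $a_n(t)=H_n(t)\pi_n\phi$, where
\[
i\partial_tH_n=2\pi_nV\pi_nH_n,\qquad H_n(0)=\mathrm{Id}_{E_n}.
\]
Since $V$ is real and bounded, $H_n(t)$ is unitary (as observed in \cite{DNYH,BCST}) and $\|\partial_tH_n\|\lesssim1$. Let $e_x\in E_n$ represent evaluation at $x$, so that $\|e_x\|_2^2=2n+1$. For any operator $B$ on $E_n$ we have $\E|(B\pi_n\phi)(x)|^2=\lambda_n^{-2\alpha}\|B^*e_x\|_2^2$. Hence the $a_n$ are independent centred Gaussian fields with
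\begin{equation}\label{an}
\E|a_n(t,x)|^2=(2n+1)\lambda_n^{-2\alpha}\lesssim N^{1-2\alpha},\qquad\E|\partial_ta_n(t,x)|^2\lesssim N^{1-2\alpha}.
\end{equation}
In particular $\E|\psi(t,x)|^2=\kappa$. Also $\E\psi(t,x)^2=0$ and $\|\psi(t)\|_2^2=\nu$.

Put $F(\zeta)=(|\zeta|^2-2\|\Pi_N\phi\|_2^2)\zeta$. We expand $F(z+\psi)$ and use $\|\Pi_N\phi\|_2^2=\|z\|_2^2+\nu$ to obtain
\begin{equation}\label{w}
(i\partial_t-A)w_N=F(z+\psi+w_N)-F(z+\psi)+\mathcal E,\qquad w_N(0)=0,
\end{equation}
where
\begin{equation}\label{E}
\begin{split}
\mathcal E={}&2\sum_{n_0\ne n_1}\pi_{n_0}(V\pi_{n_1}\psi)+z^2\overline\psi+\overline z\,\psi^2+2z(|\psi|^2-\kappa)+(|\psi|^2-2\kappa)\psi\\
&+2(\kappa-\nu)(z+\psi).
\end{split}
\end{equation}

\subsection{Estimate of the source term}
Let $\mathcal J(t)=\int_0^t\e^{it'A}\mathcal E(t')\,dt'$.

\begin{proposition}\label{prop:source}
Outside an event of probability $O(N^{-1})$,
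\begin{equation}\label{source}
\|\psi\|_{L^\infty(I\times\Sp)}\lesssim N^{1-\alpha+\epsilon},\qquad\sup_{t\in I}\|\mathcal J(t)\|_2\lesssim N^{\frac12-\alpha+\epsilon}.
\end{equation}
\end{proposition}

\begin{proof}
We first show that, for each $t\in I$,
\begin{equation}\label{second}
\E\|\mathcal J(t)\|_2^2\lesssim N^{1-2\alpha+\epsilon}.
\end{equation}
We have $\E|\nu-\kappa|^2=\sum_{N/2<n\le N}(2n+1)\lambda_n^{-4\alpha}\lesssim N^{2-4\alpha}$. By \eqref{hyper}, the last term of \eqref{E} contributes at most $C\,\E[|\nu-\kappa|^2(1+\nu)]\lesssim N^{2-4\alpha}\leq N^{1-2\alpha}$.

Write $\psi^+=\psi$ and $\psi^-=\overline\psi$. Apart from the restriction $n_0\ne n_1$ in the first one, the other five terms have the form $W\wick{\psi^{\iota_1}\cdots\psi^{\iota_j}}$. Here $W$ is deterministic and bounded, and the signs are, in order,
\begin{equation}\label{signs}
\iota=(+),\quad(-),\quad(+,+),\quad(+,-),\quad(+,-,+).
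\end{equation}
We treat them together. For $\vec n=(n_1,\dots,n_j)\in(N/2,N]^j$ and $n_0\ge0$, set
\[
G_{\vec n}=\wick{a_{n_1}^{\iota_1}\cdots a_{n_j}^{\iota_j}},\qquad\Omega=\lambda_{n_0}^2-\sum_{i=1}^j\iota_i\lambda_{n_i}^2\in\Z .
\]
The corresponding part of $\mathcal J(t)$ is
\[
\mathcal J_\iota(t)=\sum_{n_0}\pi_{n_0}\sum_{\vec n}\int_0^t\e^{it'\Omega}WG_{\vec n}\,dt',
\]
where, here and below, $n_1\ne n_0$ if $\iota=(+)$. By \eqref{wick}, $G_{\vec n}(t,x)$ and $G_{\vec n'}(t',x)$ are uncorrelated unless $\vec n'$ is a permutation of $\vec n$. We use the orthogonality of the $E_n$ and then discard $\pi_{n_0}$, which gives
\begin{equation}\label{orth}
\E\|\mathcal J_\iota(t)\|_2^2\le j!\int_{\Sp}\sum_{n_0,\vec n}\E\Big|\int_0^t\e^{it'\Omega}WG_{\vec n}\,dt'\Big|^2dx .
\end{equation}
Fix $x$, and for $q\in\Z$ let $W_q(t)=\int_0^t\e^{it'q}W(t',x)\,dt'$. Bessel's inequality gives $\sum_q|W_q(t)|^2\lesssim1$ on $I$. By \eqref{wick} and \eqref{an}, $\E|G_{\vec n}|^2+\E|\partial_tG_{\vec n}|^2\lesssim N^{j(1-2\alpha)}$. An integration by parts therefore yields
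\begin{align*}
\E\Big|\int_0^t\e^{it'\Omega}WG_{\vec n}\,dt'\Big|^2&=\E\Big|W_\Omega(t)G_{\vec n}(t)-\int_0^tW_\Omega\,\partial_tG_{\vec n}\,dt'\Big|^2\\
&\lesssim N^{j(1-2\alpha)}\Big(|W_\Omega(t)|^2+\int_I|W_\Omega(t')|^2\,dt'\Big).
\end{align*}
By Lemma \ref{lem:count}, $\Omega$ takes each integer value $O(N^{j-1+\epsilon})$ times. So \eqref{orth} is at most a constant times
\[
N^{j(1-2\alpha)+j-1+\epsilon}=N^{-1-2j(\alpha-1)+\epsilon}\le N^{1-2\alpha+\epsilon},
\]
and \eqref{second} follows.

It remains to take suprema. By Markov's inequality, $\nu\le N$ outside an event of probability $O(N^{-1})$. When $\nu\le N$, it follows from \eqref{bern}, \eqref{psi} and \eqref{E} that $\psi:I\times\Sp\to\C$ and $\mathcal J:I\to L^2$ are Lipschitz with constant $O(N^4)$. It then suffices to check \eqref{source} on nets of mesh $N^{-4-\alpha}$, which have $O(N^{12+3\alpha})$ points. By \eqref{hyper}, \eqref{second} and $\E|\psi|^2=\kappa$, the probability of failure at a given point is $O_p(N^{-p\epsilon/2})$. We conclude by taking $p$ large.
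\end{proof}

\subsection{Proof of Theorem \ref{thm:quant}(ii)}
Integrating over $\Pi_{N/2}\phi$, we see that \eqref{source} fails on a subset of $\Sigma_T$ of measure $O(N^{-1})$. This is summable over dyadic $N$. We apply the Borel--Cantelli lemma along a sequence $\epsilon\to0$ and remove a null set from $\Sigma_T$. Then, for every $\phi\in\Sigma_T$ and every $\epsilon$, the bounds \eqref{source} hold for all large dyadic $N$. Since $\psi_N=P_N\psi_N$, \eqref{bern} shows that $\sum\psi_N$ converges in $C(I;\mathcal C^s)$ for $0<s<\alpha-1$.

For such $N$, both $z+\psi$ and $z+\psi+w_N=u_N$ are bounded on $I\times\Sp$ uniformly in $N$. Gronwall's lemma applied to \eqref{w} gives
\[
\sup_{t\in I}\|w_N(t)\|_2\lesssim\sup_{t\in I}\|\mathcal J(t)\|_2\lesssim N^{\frac12-\alpha+\epsilon}.
\]
Proposition \ref{prop:det} with $\varphi=\Pi_N\phi$ and $L=N$ gives $\|u_N(t)\|_{H^m}\lesssim_mN^m$ on $I$. The same bound holds for $u_{N/2}$ and for $\psi_N$, hence for $w_N$. By interpolation, for $0<s_0<m$,
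\[
\sup_{t\in I}\|w_N(t)\|_{H^{s_0}}\lesssim_m N^{s_0+(1-\frac{s_0}m)(\frac12-\alpha+\epsilon)} .
\]
If $s_0<\alpha-\frac12$, the exponent is negative for $\epsilon$ small and $m$ large, so $\sum w_N$ converges in $C(I;H^{s_0})$. Finally $u_N=\sum_{M\le N}(\psi_M+w_M)$ for dyadic $N$, and $u_N\to u$ by part (i). \qed

\appendix
\section{An elementary counting lemma}

The following bound is classical; compare \cite[Section 3]{BGT05}.

\begin{lemma}\label{lem:count}
Let $\iota$ be one of the sign patterns \eqref{signs}, of length $j$, and let $q\in\Z$. The equation
\[
\lambda_{n_0}^2-\sum_{i=1}^j\iota_i\lambda_{n_i}^2=q,\qquad n_0\ge0,\quad1\le n_1,\dots,n_j\le N,
\]
with the restriction $n_0\ne n_1$ if $\iota=(+)$, has $O_\epsilon(N^{j-1+\epsilon})$ solutions, uniformly in $q$.
\end{lemma}

\begin{proof}
Let $j=1$, and put $a=2n_0+1$ and $b=2n_1+1\le3N$. Since $4\lambda_n^2=(2n+1)^2+3$, the equation reads $a^2-\iota_1b^2=q'$ for an integer $q'$ determined by $q$. There are no admissible solutions if $q'=0$. If $0<|q'|\le100N^4$, we use that a nonzero integer $q'$ has $O_\epsilon(|q'|^{\epsilon/4})$ divisors and $O_\epsilon(|q'|^{\epsilon/4})$ representations as a sum of two squares \cite[Chapter XVIII]{HW}. If $|q'|>100N^4$, any solution has $q'>0$ and $|a-\sqrt{q'}|\le b^2/\sqrt{q'}<1$, so there are at most two solutions.

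Let $j=2$. For each $n_2$, the case $j=1$ gives $O_\epsilon(N^\epsilon)$ solutions with $n_0\ne n_1$. If $n_0=n_1$, the equation determines $n_2$, which gives at most $N$ more solutions. For $j=3$, fix $n_3$ and apply the case $j=2$.
\end{proof}

\end{document}
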